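\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\prq}{\mathbf{Q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\stackrel{d}{=}}
\newcommand{\st}{\leq_{\rm st}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ip}{I^{(+)}}
\newcommand{\im}{I^{(-)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On occupation times of stationary and non-stationary excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

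\begin{abstract}
Kozlova and Salminen proved that, for a diffusion in stationary state, the times
$(\ip,\im)$ which the current excursion spends above and below the observed level have the
same law as its age and residual life time $(A,B)$. We extend this identity to a sharp
two-sided inequality which needs neither stationarity nor positive recurrence. For a recurrent
diffusion with any initial law, observed at an independent time with a convex density, the
total variation distance between the two pairs lies between $\eps/2$ and $\eps$, where
$\eps=\pr(A<B)-\pr(A>B)$. Both constants are optimal. The proof rests on a monotonicity
property of the joint law of the two pairs: in stationary state, given all local times of the
excursion, $A$ decreases in the convex order as $\im$ increases. We also show that the exact
identity characterizes the stationary excursion, and that it holds in the limit of large
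times if and only if the speed measure, in natural scale, is slowly varying.
\end{abstract}

\section{Introduction} \label{intro}

Equalities in law between occupation times and hitting times of diffusions go back at least to
Ciesielski and Taylor \cite{CT}. The one studied here concerns the excursion in progress at a
given time. Let $X$ be a recurrent diffusion reflected at $0$, let $g_t$ be its last zero
before $t$ and $d_t$ its first zero after $t$, and put
$$
A:=t-g_t,\qquad B:=d_t-t,\qquad V:=A+B,
$$
$$
\ip:=\int_{g_t}^{d_t}\indic_{\{X_s>X_t\}}\,ds,\qquad
\im:=\int_{g_t}^{d_t}\indic_{\{X_s\leq X_t\}}\,ds .
$$
The main theorem of Kozlova and Salminen \cite[Theorem 2.5]{KS04} says that
\begin{equation}\label{identity}
(\ip,\im)\rr(A,B)
\end{equation}
if $X$ is positively recurrent and in stationary state. The case of reflecting Brownian
motion with drift comes from \cite{SN}. In \cite{KS05} the same authors extended
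(\ref{identity}) to general stationary processes, by deriving it from the uniform sojourn law
(see \cite{Kal}): given $V$, each of $A$ and $\ip$ is uniform on $(0,V)$. Salminen, Vallois
and Yor \cite{SVY} described the excursion straddling an independent exponential time, found
the law of $(A,B)$ there, and recovered the stationary excursion as a limit.

The uniform sojourn law gives the marginal laws of $A$ and $\ip$ but not their dependence.
Outside the stationary state $A$ is no longer uniform given $V$, and this dependence then
determines the law of $\ip$. For Brownian motion, some mixed moments have recently been
computed, in the language of bridges, by Chen and Wang \cite{CW}. We know of no such result for
general diffusions.

Our main result, Theorem \ref{main}, extends (\ref{identity}) beyond the stationary state.
Let $X$ be either in stationary state, or started from an arbitrary law and observed at an
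independent time $T$ with a convex density, for instance an exponential time. In the second
case $X$ may be null recurrent, and we condition on $X$ having visited $0$ before $T$. Then,
given $V$, and even given all local times of the excursion, $\im$ has a non-increasing density
and
\begin{equation}\label{chain}
A\st 2(A\wedge B)\st \im\st UV\st \ip\st |A-B|\st B .
\end{equation}
Here $U$ is an independent uniform variable on $(0,1)$ and $\st$ is the usual stochastic
order. Moreover, the total variation distance $D$ between the laws of the two sides of
(\ref{identity}) satisfies
\begin{equation}\label{twosided}
\frac{\eps}{2}\leq D\leq\eps,\qquad\text{where}\quad \eps:=\pr(A<B)-\pr(A>B),
\end{equation}
and neither constant can be improved. In stationary state $\eps=0$, so that
(\ref{twosided}) reduces to (\ref{identity}). At an exponential time with parameter $\lambda$
one has $\eps=2G_\lambda(0,0)/G_{\lambda/2}(0,0)-1$, where $G$ is the Green function.

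We also determine the range of validity of (\ref{identity}) itself. It holds exactly only for
the stationary excursion (Proposition \ref{converse}). It holds in the limit $t\to\infty$, in
total variation, if and only if the speed measure $m$ in natural scale is such that
$x\mapsto m([0,x])$ is slowly varying at infinity (Theorem \ref{limit}). This class contains
all positively recurrent diffusions and some null recurrent ones.

The key step is Theorem \ref{monotone}, which gives two monotonicity properties of the joint
law of $A$ and $\im$, valid for every diffusion. Its starting point is the relation between
local times and Jacobi diffusions due to Warren and Yor \cite{WY}. For conditioning on local
times see also Aldous \cite{Al} and A\"{\i}d\'ekon, Hu and Shi \cite{AHS}.

Section \ref{stat} deals with the stationary excursion. After the preliminaries we describe
the joint law of the two pairs, prove the monotonicity theorem, and apply it to excursion
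bridges. Section \ref{nonstat} contains the proofs of (\ref{chain}) and (\ref{twosided}) and
the converse of (\ref{identity}). Fixed observation times are treated in Section \ref{null}.
The examples of Section \ref{examples} show, in particular, that (\ref{twosided}) is sharp.

\section{Stationary excursions given their local times} \label{stat}

\subsection{Preliminaries} \label{prel}

Throughout, $X$ is a regular, conservative and recurrent diffusion on an interval $I$ with
left end point $0$. The point $0$ is instantaneously reflecting and the speed measure $m$ has
no atoms. No smoothness is assumed. The variables in (\ref{identity}) do not change under an
increasing transformation of space, so we take $X$ in natural scale, with generator
$\frac{d}{dm}\frac{d}{dx}$. Then $I=[0,\infty)$, or $I=[0,b]$ with $b$ reflecting. In the
second case $m$ is extended by zero beyond $b$. Put $M:=m(I)\leq\infty$.

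Let $\pr_y$ be the law of $X$ started at $y$, and $H_0$ the hitting time of $0$. Local times
and the transition density $p(t;x,y)$ are taken with respect to $m$. Let $\nn$ be the It\^o
measure of the excursions $e$ from $0$, let $\zeta$ be their life time, and put
$\nu(dv):=\nn(\zeta\in dv)$. We use three known facts.

First, $p(t):=p(t;0,0)$ is completely monotone, $\nu$ has a strictly positive density, and
\begin{equation}\label{psi}
G_\lambda(0,0):=\int_0^\infty e^{-\lambda t}p(t)\,dt=\frac1{\Psi(\lambda)},\qquad
\Psi(\lambda):=\int_0^\infty(1-e^{-\lambda v})\,\nu(dv);
\end{equation}
see \cite{IM,Kn,SVY}.

Second, let $X^{(1)}$ and $X^{(2)}$ be, under $\pr_y\otimes\pr_y$, independent copies of $X$
started at $y$ and stopped at $0$, and put
$$
\prq:=\int_I m(dy)\,\pr_y\otimes\pr_y .
$$
Bismut's description of $\nn$ (see \cite{Bi,Pi} and \cite[Section 3]{SVY}) states that, for
$F\geq0$,
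\begin{equation}\label{bismut}
\prq\big(F(X^{(1)},X^{(2)})\big)
=\int\nn(de)\int_0^\zeta F\big(e_{(s-\cdot)^+},\,e_{s+\cdot}\big)\,ds .
\end{equation}
Thus $X^{(1)}$ is the past and $X^{(2)}$ the future of an excursion $e$, seen from the time of
observation. The observed level $Y$ is their common starting point, and $A$ and $B$ are their
respective hitting times of $0$. If $M<\infty$, then $\prq/M$ governs the excursion straddling
a fixed time in stationary state. In all cases
\begin{equation}\label{AV}
\prq(A\in ds,\,V\in dv)=\indic_{\{0<s<v\}}\,ds\,\nu(dv).
\end{equation}
Hence $\prq(V\leq v)<\infty$, and conditional laws under $\prq$ are well defined whenever the
conditioning determines $V$.

Third, by the Ray--Knight theorem \cite[Chapter XI]{RY} and a time change, the local times
$\{\ell_i^x:x\in I\}$ of $X^{(i)}$ up to its hitting time of $0$ satisfy, under
$\pr_y\otimes\pr_y$,
\begin{equation}\label{rk}
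\ell_i^x=\int_0^x\sqrt{2\ell_i^z}\,dW_i(z)+x\wedge y,\qquad i=1,2,
\end{equation}
with independent Brownian motions $W_1,W_2$. For $0<x\leq y$ the variable $\ell_i^x$ is
exponential with mean $x$.

Let $L:=\ell_1+\ell_2$ be the local time process of the whole excursion, and $N$ the maximum
of the excursion. Since $L>0$ on $(0,N)$, the function
$$
\Lambda(x):=\int_0^xL^z\,m(dz)
$$
is an increasing homeomorphism of $[0,N]$ onto $[0,V]$. We have $\im=\Lambda(Y)$ and
$\ip=V-\im$. In particular, $V$ is a function of $L$, and conditioning on $(L,\im)$ is the
same as conditioning on $(L,Y)$. The next lemma is the uniform sojourn law behind
(\ref{identity}); cf.\ \cite{KS05}.

\begin{lem}\label{uniform}
Under $\prq$, given $L$, each of $A$, $B$, $\im$ and $\ip$ is uniform on $(0,V)$.
\end{lem}
\noindent\textit{Proof:}
By (\ref{bismut}), $A$ is uniform on $(0,V)$ given $e$. So, given $e$, the level $Y=e_A$ has
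the continuous distribution function $\Lambda/V$, and $\Lambda(Y)/V$ is uniform on $(0,1)$.
\qed

\subsection{Joint distribution of the two pairs} \label{joint}

For $k=0,1,2$ consider the Jacobi diffusion on $[-1,1]$ given by
\begin{equation}\label{jacobi}
dZ_t=\sqrt{2(1-Z_t^2)}\,dW_t-2kZ_t\,dt .
\end{equation}
Its generator is $\cA_k:=(1-z^2)\partial_z^2-2kz\,\partial_z$, and we write $T^k_t$ for its
semigroup. Pathwise uniqueness and the comparison theorem hold for (\ref{jacobi}); see
\cite[Section IX.3]{RY}. For $k=0$ the process is a martingale. For $k=1$ it is reversible
with respect to the uniform law.

Let $\{\xi(t):t\in\RR\}$ be the continuous Markov process which is a stationary
$\cA_1$-diffusion for $t\leq0$ and continues as an $\cA_0$-diffusion for $t\geq0$. Its law
does not involve $m$. Define
$$
\theta(x):=\int_{N/2}^x\frac{dz}{L^z}\quad(0<x<N),\qquad
\tau(u):=\theta(\Lambda^{-1}(u))\quad(0<u<V).
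$$
These functions are continuous, strictly increasing and determined by $L$.

The following proposition and Lemma \ref{uniform} together give the law of $(A,B,\ip,\im)$
given $L$. The proposition is a form of the skew product in \cite[Proposition 8]{WY}. We
include the proof because the local times start from $0$ and their drift changes at the
observed level.

\begin{prop}\label{repr}
Under $\prq$, given $L$ and $\im=r$,
\begin{equation}\label{eqrepr}
A-B\rr\int_0^V\xi\big(\tau(u)-\tau(r)\big)\,du ,
\end{equation}
where $V$ and $\tau$ are held fixed on the right-hand side.
\end{prop}
\noindent\textit{Proof:}
We work under $\pr_y\otimes\pr_y$, with $y$ in the interior of $I$. Put $J:=\ell_1/L$ on
$(0,N)$ and $J:=1/2$ elsewhere, and let $Z:=2J-1$. By L\'evy's theorem,
$$
dW:=\sqrt{J}\,dW_1+\sqrt{1-J}\,dW_2,\qquad dW':=\sqrt{1-J}\,dW_1-\sqrt{J}\,dW_2
$$
define a planar Brownian motion $(W,W')$. From (\ref{rk}) and It\^o's formula we get, for
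$0<x<N$,
\begin{align}
dL^x&=\sqrt{2L^x}\,dW(x)+2\,\indic_{\{x<y\}}\,dx,\label{sdeL}\\
dZ_x&=\sqrt{\frac{2(1-Z_x^2)}{L^x}}\,dW'(x)-\indic_{\{x<y\}}\frac{2Z_x}{L^x}\,dx .\label{sdeZ}
\end{align}
Equation (\ref{sdeL}) is in fact valid on all of $I$.

Fix $\delta\in(0,y)$. The variables $\ell_1^\delta$ and $\ell_2^\delta$ are independent and
exponential with the same mean, so $Z_\delta$ is uniform on $[-1,1]$ and independent of
$L^\delta$. By pathwise uniqueness for (\ref{sdeL}), the $\sigma$-field
$\mathcal{L}_\delta:=\sigma(L^x:x\geq\delta)$ is contained in the one generated by $L^\delta$
and the increments of $W$ after $\delta$. We may therefore condition on $\mathcal{L}_\delta$:
the variable $Z_\delta$ remains uniform, and $W'$ remains a Brownian motion after $\delta$ in
the enlarged filtration.

After this conditioning, (\ref{sdeZ}) is (\ref{jacobi}) run with the deterministic clock
$\theta$, with $k=1$ before $y$ and $k=0$ after $y$. By uniqueness in law, given
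$\mathcal{L}_\delta$,
$$
\{Z_x:\delta\leq x<N\}\rr\{\xi(\theta(x)-\theta(y)):\delta\leq x<N\}.
$$
Letting $\delta\downarrow0$ and using martingale convergence, we obtain the same statement on
$(0,N)$, given $L$. Finally, the occupation formula gives $A-B=\int_0^NZ_x\,d\Lambda(x)$.
Substitute $u=\Lambda(x)$ and $r=\Lambda(y)$. \qed

\subsection{Monotonicity theorem} \label{submono}

In (\ref{eqrepr}) a change of $r$ only shifts the time at which $\xi$ loses its drift. The
next lemma gives the effect of this shift. Its proof combines two ideas from the theory of
convex ordering: propagation of directional convexity (cf.\ \cite{SS}) and conditional
monotonicity (cf.\ \cite{HPRY}).

\begin{lem}\label{convex}
Let $\rho$ be a finite positive measure on $\RR$ with mass $v$, and let $\phi$ be continuous
and convex on $[-v,v]$. Then
$$
F(c):=\ex\,\phi\Big(\int_\RR\xi(t-c)\,\rho(dt)\Big)
$$
is a continuous and non-increasing function of $c\in\RR$.
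\end{lem}
\noindent\textit{Proof:}
The paths of $\xi$ are bounded and continuous. Hence $F$ is continuous and, by weak
approximation, we may assume that $\rho=\sum_{i=1}^n\rho_i\delta_{t_i}$ with
$t_1<\dots<t_n$. We may also assume that $\phi$ is a polynomial which is convex on $\RR$.
Indeed, first approximate $\phi$ uniformly by convex $C^2$ functions, then approximate
$\sqrt{\phi''}$ by polynomials and integrate their squares twice.

The operator $\cA_k$ does not raise the degree of a polynomial, so $T^k_t=\exp(t\cA_k)$ on
polynomials. Direct differentiation gives $\partial_z\cA_k=(\cA_{k+1}-2k)\partial_z$, whence
\begin{equation}\label{intertwine}
\partial_zT^0_t=T^1_t\partial_z,\qquad \partial_z^2T^0_t=e^{-2t}\,T^2_t\partial_z^2 .
\end{equation}
Let $\mathcal{C}$ be the set of polynomials $u(a,z)$ such that $u_{aa}$, $u_{az}$ and $u_{zz}$
are non-negative on $\RR\times[-1,1]$. The operators $T^k_t$ preserve positivity. So, by
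(\ref{intertwine}), $\mathcal{C}$ is stable under $T^0_t$ acting on the variable $z$. By the
chain rule it is also stable under the substitutions $u(a,z)\mapsto u(a+\rho_iz,z)$.

Put $t_0:=-\infty$ and $t_{n+1}:=\infty$, fix $j\in\{0,\dots,n\}$, and let
$c\in(t_j,t_{j+1})$. With $Z$ an $\cA_0$-diffusion started at $z$, define
$$
u_c(a,z):=\ex_z\,\phi\Big(a+\sum_{i>j}\rho_iZ_{t_i-c}\Big).
$$
By the Markov property, $u_c$ is obtained from $\phi(a)\in\mathcal{C}$ by applying the two
operations above alternately. Hence $u_c\in\mathcal{C}$, its coefficients are smooth in $c$,
and $\partial_cu_c=-\cA_0u_c$.

Let $\eta$ be a stationary $\cA_1$-diffusion indexed by $\RR$, and put
$S:=\sum_{i\leq j}\rho_i\eta_{t_i}$. Then $F(c)=\ex\,u_c(S,\eta_c)$, and It\^o's formula
yields
$$
F'(c)=\ex\big((\cA_1-\cA_0)u_c(S,\eta_c)\big)=-2\,\ex\big(\eta_c\,h(\eta_c)\big),
$$
where
$$
h(z):=\ex\big((\partial_zu_c)(S,z)\,\big|\,\eta_c=z\big).
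$$
By reversibility, given $\eta_c=z$, the process $\{\eta_{c-t}:t\geq0\}$ is an
$\cA_1$-diffusion started at $z$. By the comparison theorem, the conditional law of $S$ is
stochastically non-decreasing in $z$. Since $u_c\in\mathcal{C}$, the function $\partial_zu_c$
is non-decreasing in both arguments. So $h$ is non-decreasing, and
$$
F'(c)=-\int_0^1z\,\big(h(z)-h(-z)\big)\,dz\leq0 .
$$
This holds on each of the intervals $(t_j,t_{j+1})$, and $F$ is continuous. \qed

\begin{thm}\label{monotone}
For $\prq$-almost every $L$, the conditional laws below have versions with the following
properties.
\begin{itemize}
\item[\rm(a)] For every continuous convex function $\phi$ on $[0,V]$,
$$
r\mapsto\prq\big(\phi(A)\,\big|\,L,\,\im=r\big)
$$
is continuous and non-increasing on $(0,V)$. The conditional mean of $A$ is $V/2$, and its
conditional variance is strictly decreasing in $r$.
\item[\rm(b)] The law of $\im$ given $L$ and $A=s$ is invariant under $s\mapsto V-s$, and is
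stochastically non-decreasing in $s\in(0,V/2]$.
\end{itemize}
\end{thm}
\noindent\textit{Proof:}
(a) Write $A=(V+(A-B))/2$. Apply Proposition \ref{repr} and Lemma \ref{convex}, with
$c=\tau(r)$ and with $\rho$ the image under $\tau$ of the Lebesgue measure on $(0,V)$. This
gives the first claim. The mean is $V/2$ because $\xi$ is centred.

From $\cA_1z=-2z$, $\cA_0z=0$ and $\cA_0z^2=2(1-z^2)$ we find, for $s\leq t$,
$$
\ex\big(\xi(s-c)\,\xi(t-c)\big)=
\begin{cases}
1-\frac23e^{-2(s-c)},&c\leq s,\\[2pt]
\frac13e^{-2(c\wedge t-s)},&c\geq s.
\end{cases}
$$
This is non-increasing in $c$, and strictly decreasing for $c\leq t$. Integrate against
$\rho\otimes\rho$ and note that $\rho((\tau(r),\infty))=V-r>0$. The claim on the variance
follows.

(b) Exchanging $X^{(1)}$ and $X^{(2)}$ preserves $\prq$, $L$ and $\im$, which gives the
symmetry. For the monotonicity we switch paths, as in Karlin and McGregor \cite{KM}.

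Fix $h>0$ and let $\sigma:=\inf\{t\geq h:X^{(1)}_t=X^{(2)}_t\}$. By the strong Markov
property, exchanging the two paths after $\sigma$ preserves $\prq$. Hence so does exchanging
them on $[0,\sigma]$. The latter map leaves the event $\{\sigma<A<B\}$ invariant. On this
event it preserves $A$, $B$ and $L$, and it interchanges $X^{(1)}_h$ and $X^{(2)}_h$. On the
rest of $\{h<A<B\}$, the difference $X^{(2)}-X^{(1)}$ has no zero in $[h,A]$ and is positive
at time $A$, so that $X^{(2)}_h>X^{(1)}_h$. Therefore
$$
\prq\Big(K(A,L)\big(f(X^{(2)}_h)-f(X^{(1)}_h)\big)\,;\,h<A<B\Big)\geq0
$$
for every bounded, continuous and non-decreasing $f$ and every bounded $K\geq0$ which vanishes
for large $V$. By (\ref{bismut}), this means that for almost every $L$,
\begin{equation}\label{fold}
\nn\big(f(e_{c-h})\,|\,L\big)\leq\nn\big(f(e_{c+h})\,|\,L\big)
\quad\text{for almost every }c\in(h,V/2).
\end{equation}
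Take $h$ rational and $f(x)=1\wedge j(x-q)^+$ with $j,q>0$ rational. By continuity of the
paths, (\ref{fold}) then holds for all $0<h<c<V/2$ and all these $f$, outside one null set of
$L$. So the law of $e_s$ under $\nn(\cdot\,|\,L)$ is stochastically non-decreasing in
$s\in(0,V/2]$. By (\ref{bismut}), its image under $\Lambda$ is the law of $\im$ given $L$ and
$A=s$. \qed

\subsection{Excursion bridges} \label{bridges}

Let $e$ be an excursion bridge of length $l$, that is, a process with law
$\nn(\cdot\,|\,\zeta=l)$. Let $U_l$ be an independent uniform time in $(0,l)$, and let
$I^{(l,-)}$ be the time which $e$ spends below $e_{U_l}$. It is shown in \cite{KS04} that
$I^{(l,-)}\rr U_l$. Theorem \ref{monotone} gives the sign of the dependence between these two
variables.

\begin{cor}\label{corbridge}
For almost every $l$,
$$
{\rm Cov}\big(\phi(U_l),f(I^{(l,-)})\big)\leq0
$$
for all continuous $\phi$ and $f$ on $[0,l]$ such that $f$ is non-decreasing and $\phi$ is
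either convex or a non-decreasing function of $|s-l/2|$.
\end{cor}
\noindent\textit{Proof:}
By (\ref{bismut}), $(U_l,I^{(l,-)})$ has the law of $(A,\im)$ under $\prq(\cdot\,|\,V=l)$.
Given $L$, the covariance is non-positive by Chebyshev's inequality for monotone functions,
together with part (a) or part (b) of Theorem \ref{monotone}. By Lemma \ref{uniform}, the
conditional means of $\phi(A)$ and $f(\im)$ given $L$ depend only on $l$. \qed

\begin{rema}
For Brownian motion we may take $l=1$ by scaling. By Vervaat's transformation \cite{Ve},
$(1-U_1,I^{(1,-)})$ is distributed as the pair $(t_m,t_o)$ formed by the time of the maximum
and the positive occupation time of a Brownian bridge. Chen and Wang \cite{CW} found
${\rm Cov}(t_m,t_o)=0$, ${\rm Cov}(t_m^2,t_o)=-1/80$ and
${\rm Cov}(t_m^2,t_o^2)=-257/22680$, in agreement with Corollary \ref{corbridge}.
\end{rema}

\section{Excursions straddling an independent time} \label{nonstat}

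\subsection{Distribution of the excursion} \label{weights}

\begin{defi}
A {\sl weight} is a Borel function $w\geq0$ on $(0,\infty)$ with $\prq(w(A))=1$. We write
$\pr^w:=w(A)\cdot\prq$, and $\ex^w$ for the corresponding expectation.
\end{defi}

The stationary state corresponds to $w\equiv1/M$. The other weights of interest come from the
last exit decomposition (cf.\ \cite{SVY}), which we recall in the form needed.

\begin{prop}\label{lastexit}
Let $X_0$ have law $\pi$, and put $p_\pi(u):=\int p(u;x,0)\,\pi(dx)$. Let $T$ be a finite
time, independent of $X$, with $\pr(H_0<T)>0$. Given $H_0<T$, the past and the future of the
excursion straddling $T$ have the law $\pr^w$, where
$$
w(s)=\frac{\ex\big(p_\pi(T-s)\,;\,T>s\big)}{\pr(H_0<T)} .
$$
If $T$ has a convex density on $(0,\infty)$, then $w$ is finite, convex and non-increasing.
If $T$ is exponential with parameter $\lambda$, then, for every $\pi$,
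\begin{equation}\label{wexp}
w(s)=w_\lambda(s):=\lambda e^{-\lambda s}/\Psi(\lambda).
\end{equation}
\end{prop}
\noindent\textit{Proof:}
The expected local time of $X$ at $0$ has the density $p_\pi$, and $\pr(X_t=0)=0$ for $t>0$.
Let $F\geq0$ be a functional of the excursion straddling $t$ and of its age. The compensation
formula gives
$$
\ex(F\,;\,H_0<t)=\int_0^tp_\pi(t-s)\,\nn\big(F(e,s)\,;\,\zeta>s\big)\,ds .
$$
Integrating over $t$ and using (\ref{bismut}), we get the first claim.

If $T$ has a density $f$, then $w(s)$ is a constant multiple of
$\int_0^\infty f(s+u)p_\pi(u)\,du$. A convex probability density on $(0,\infty)$ is
non-increasing, and $w$ inherits both properties. Being monotone and finite almost everywhere,
$w$ is finite. In the exponential case $w$ is proportional to $e^{-\lambda s}$, and
(\ref{AV}) gives the constant. \qed

\subsection{Main inequalities} \label{submain}

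The total variation distance between two laws is the largest difference between the
probabilities which they give to the same event. For a weight $w$, let $D(w)$ be this distance
between the $\pr^w$-laws of $(\ip,\im)$ and $(A,B)$, and let
$$
\eps(w):=\pr^w(A<B)-\pr^w(A>B).
$$

\begin{thm}\label{main}
Let $w$ be a convex non-increasing weight. In particular, $X$ may be in stationary state, or
may have any initial law and be observed, as in Proposition \ref{lastexit}, at an independent
time with a convex density. Then the following hold under $\pr^w$.
\begin{itemize}
\item[\rm(a)] Given $L$, the variable $\im$ has a non-increasing density on $(0,V)$, and
$\ip$ has a non-decreasing one.
\item[\rm(b)] Given $L$, the inequalities (\ref{chain}) hold.
\item[\rm(c)] $\frac12\,\eps(w)\leq D(w)\leq\eps(w)$.
\end{itemize}
Parts {\rm(a)} and {\rm(b)} also hold given $V$ alone. Both constants in {\rm(c)} are optimal,
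already for exponential times.
\end{thm}
\noindent\textit{Proof:}
Put $C(v):=\int_0^vw(s)\,ds$. By Lemma \ref{uniform} we have $\prq(w(A)\,|\,L)=C(V)/V$, which
is positive and finite $\pr^w$-almost surely. Thus
\begin{equation}\label{bayes}
\pr^w(\cdot\,|\,L)=\frac{V\,w(A)}{C(V)}\cdot\prq(\cdot\,|\,L).
\end{equation}

(a) By (\ref{bayes}) and Lemma \ref{uniform}, the conditional densities of $A$ and $\im$ at
$r\in(0,V)$ are
$$
\frac{w(r)}{C(V)}\qquad\text{and}\qquad\frac{\prq(w(A)\,|\,L,\,\im=r)}{C(V)} .
$$
Replace $w$ on $[0,1/j]$ by its right tangent at $1/j$. This gives continuous convex functions
on $[0,\infty)$ which increase to $w$ as $j\to\infty$. By Theorem \ref{monotone}(a) and
monotone convergence, the second density is non-increasing. The claim for $\ip=V-\im$ follows.

(b) Fix $r\in(0,V)$, and put $E_1:=\{2(A\wedge B)\leq r\}$ and $E_2:=\{\im\leq r\}$. Since $w$
is non-increasing,
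\begin{equation}\label{E1}
C(V)\,\pr^w(E_1\,|\,L)=\int_0^{r/2}w+\int_{V-r/2}^Vw\ \leq\ \int_0^rw .
\end{equation}
This is the first inequality in (\ref{chain}).

The function $w^*(s):=(w(s)+w(V-s))/2$ is convex and symmetric about $V/2$. Hence it is
non-increasing on $(0,V/2]$, and
$$
\big(w^*(A)-w^*(r/2)\big)\big(\indic_{E_1}-\indic_{E_2}\big)\geq0 .
$$
Under $\prq(\cdot\,|\,L)$ both events have probability $r/V$, so
$$
\prq(w^*(A)\,;E_1\,|\,L)\geq\prq(w^*(A)\,;E_2\,|\,L).
$$
Both events are invariant under the exchange of $X^{(1)}$ and $X^{(2)}$, so $w^*$ can be
replaced here by $w$. This is the second inequality in (\ref{chain}). The third follows from
(a). The last three are obtained by subtracting the first four variables from $V$.

The properties in (a) and (b) are preserved by mixing over $L$ with $V$ fixed. So they hold
given $V$.

(c) Write $P_v:=\pr^w(\cdot\,|\,V=v)$. Let $D_v$ be the total variation distance between the
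$P_v$-laws of $A$ and $\ip$, and put
$$
\eps_v:=P_v(A\leq v/2)-P_v(B\leq v/2).
$$
Both pairs have the sum $V$, so $D(w)=\ex^w(D_V)$. Also $\eps(w)=\ex^w(\eps_V)$.

Under $P_v$ the density of $A$ is non-increasing and that of $\ip$ is non-decreasing. Their
difference is therefore non-increasing, and
\begin{equation}\label{kolm}
D_v=\sup_{0<r<v}\big(P_v(A\leq r)-P_v(\ip\leq r)\big).
\end{equation}
Since $\ip\st B$,
$$
D_v\leq\sup_{0<r<v}\frac1{C(v)}\int_0^r\big(w(s)-w(v-s)\big)\,ds=\eps_v ,
$$
the supremum being attained at $r=v/2$. For the lower bound take $r=v/2$ in (\ref{kolm}). We
have $P_v(A\leq v/2)=(1+\eps_v)/2$ and, by (b), $P_v(\ip\leq v/2)\leq1/2$. Hence
$D_v\geq\eps_v/2$. Integration over $v$ proves (c).

The optimality of the constants is proved in Examples \ref{exrbm} and \ref{exbessel}. \qed

\begin{cor}\label{corexp}
For the weight (\ref{wexp}),
\begin{equation}\label{epsl}
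\eps_\lambda:=\eps(w_\lambda)
=\frac1{\Psi(\lambda)}\int_0^\infty(1-e^{-\lambda v/2})^2\,\nu(dv)
=\frac{2\,G_\lambda(0,0)}{G_{\lambda/2}(0,0)}-1,
\end{equation}
and $\eps_\lambda/2\leq D(w_\lambda)\leq\eps_\lambda$. The distance between the laws of the
reversed pair $(\im,\ip)$ and of $(A,B)$ is at least $\eps_\lambda/4$.
\end{cor}
\noindent\textit{Proof:}
Put $\kappa:=e^{-\lambda v/2}$. By (\ref{AV}), $V$ has the law
$(1-\kappa^2)\nu(dv)/\Psi(\lambda)$, and
\begin{equation}\label{tanh}
P_v(A<B)-P_v(A>B)=\frac{(1-\kappa)^2}{1-\kappa^2}=\tanh\frac{\lambda v}{4}.
\end{equation}
Now (\ref{epsl}) follows from (\ref{psi}) and $(1-\kappa)^2=2(1-\kappa)-(1-\kappa^2)$. The
bounds on $D(w_\lambda)$ are those of Theorem \ref{main}(c).

For the last claim, choose $r\in(0,v)$ so that $a:=e^{-\lambda r/2}$ equals $(1+\kappa)/2$.
By Theorem \ref{main}(b) and the equality in (\ref{E1}),
$$
P_v(A\leq r)-P_v(\im\leq r)\geq\frac{(1-a)(a-\kappa^2/a)}{1-\kappa^2}
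\geq\frac{(1-\kappa)^2}{4(1-\kappa^2)} .
$$
Integrate over $v$. \qed

\begin{rema}
Unlike (\ref{identity}), Theorem \ref{main} does not extend to general stationary processes,
even reversible ones. Consider a periodic process with uniform phase whose excursions have
length $1$ and are symmetric about $1/2$. Let each excursion increase strictly on $[0,\delta]$
and decrease strictly to a positive value on $[\delta,1/2]$. Outside an event of probability
$2\delta$ we have $\im=|A-B|+O(\delta)$. Hence, for a weight proportional to $e^{-s}$ and
small $\delta$, the mean of $\im$ exceeds $1/2$, contrary to (\ref{chain}).
\end{rema}

\subsection{Converse of the identity} \label{subconverse}

No convexity is needed for the following result.

\begin{prop}\label{converse}
Let $w$ be any weight. Then (\ref{identity}) holds under $\pr^w$ if and only if $M<\infty$ and
$w=1/M$ almost everywhere. In particular, it never holds in the setting of Proposition
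\ref{lastexit}.
\end{prop}
\noindent\textit{Proof:}
Sufficiency follows from Lemma \ref{uniform}. For the converse, the same lemma and the
exchange of $X^{(1)}$ and $X^{(2)}$ give
$\pr^w(\ip\in dr,V\in dv)=k(v,r)\,dr\,\nu(dv)$ for $0<r<v$, where
\begin{equation}\label{kvr}
k(v,r):=\prq\Big(\frac{w(A)+w(B)}2\,\Big|\,V=v,\,\ip=r\Big).
\end{equation}
If (\ref{identity}) holds, then $k(v,r)=w(r)$ almost everywhere, by (\ref{AV}). Jensen's
inequality, used twice, gives for almost every $v$
\begin{align*}
\int_0^v\sqrt{w(r)}\,dr&\geq\int_0^v\sqrt{\frac{w(s)+w(v-s)}2}\,ds\\
&\geq\int_0^v\frac{\sqrt{w(s)}+\sqrt{w(v-s)}}2\,ds .
\end{align*}
The extreme terms are finite and equal. By strict concavity, $w(s)=w(v-s)$ for almost all
$0<s<v$. So $w$ is almost everywhere constant, and $\prq(w(A))=1$ forces $M<\infty$ and
$w=1/M$.

In Proposition \ref{lastexit}, the integral of $p_\pi$ over an interval of length one is at
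most $\int_0^1p$, by the strong Markov property. So $\int_s^{s+1}w$ is at most a constant
times $\pr(T>s)$, which tends to $0$. Hence $w$ is not a positive constant. \qed

\section{Fixed times and the null recurrent case} \label{null}

Let $\Delta_\pi(t)$ be the total variation distance between the two sides of (\ref{identity})
at the fixed time $t$, given $H_0<t$, when $X_0$ has law $\pi$. We write $\Delta_0(t)$ when
$X_0=0$. The weight is then
\begin{equation}\label{wfixed}
w(s)=p(t-s)\,\indic_{\{s<t\}} .
\end{equation}
It is not convex on $(0,\infty)$. However, the exponential case controls it.

\begin{thm}\label{limit}
For every $t>0$,
\begin{equation}\label{rate}
\Delta_0(t)\leq68\,\eps_{1/t}.
\end{equation}
Moreover, for every initial law $\pi$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Delta_\pi(t)\to0$ as $t\to\infty$;
\item[\rm(ii)] $\eps_\lambda\to0$ as $\lambda\to0$;
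\item[\rm(iii)] $m([0,2x])/m([0,x])\to1$ as $x\to\infty$, that is, $x\mapsto m([0,x])$ is
slowly varying at infinity.
\end{itemize}
\end{thm}

The equivalence of (ii) and (iii) is a boundary case of the Tauberian theory of Krein's
strings (cf.\ \cite{Kas}). We give a short direct proof of it.

\medskip
\noindent\textit{Proof:}
We begin with (\ref{rate}). Put $\lambda:=1/t$, and let $w$ be as in (\ref{wfixed}). By
(\ref{psi}) and (\ref{epsl}),
$$
\int_0^tp(s)\,ds\leq\frac{e}{\Psi(\lambda)},\qquad
\nu((t/2,\infty))\leq\frac{\eps_\lambda\Psi(\lambda)}{(1-e^{-1/4})^2}.
$$
By (\ref{AV}), $\pr^w(V>t/2)$ is at most the product of these two quantities, and hence at
most $56\,\eps_\lambda$.

If $v\leq t/2$, then $p(t)\leq w\leq p(t/2)$ on $(0,v)$. By (\ref{kvr}), the densities of
both $A$ and $\ip$ given $V=v$ are then at least $p(t)/(v\,p(t/2))$. Consequently,
\begin{equation}\label{step}
\Delta_0(t)\leq56\,\eps_\lambda+1-\frac{p(t)}{p(t/2)} .
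\end{equation}
To bound the last term, let
$$
q(\lambda):=\lambda G_\lambda(0,0)=p(\infty)+\int_0^\infty(1-e^{-\lambda s})\,|p'(s)|\,ds,
$$
and $a(s):=e^{-s/(2t)}$. By (\ref{epsl}),
$$
\eps_\lambda\,q(\lambda/2)=q(\lambda)-q(\lambda/2)=\int_0^\infty a(s)(1-a(s))\,|p'(s)|\,ds .
$$
We have $a(1-a)\geq1/6$ on $[t/2,t]$, and $a\geq e^{-1/4}$ on $[0,t/2]$. Therefore
$$
p(t/2)-p(t)\leq6\,\eps_\lambda\,q(\lambda/2),\qquad
q(\lambda/2)\leq p(t/2)+e^{1/4}\eps_\lambda\,q(\lambda/2).
$$
If $\eps_\lambda\leq1/3$, then $q(\lambda/2)\leq2p(t/2)$, so that
$1-p(t)/p(t/2)\leq12\,\eps_\lambda$, and (\ref{step}) gives (\ref{rate}). If
$\eps_\lambda>1/3$, then (\ref{rate}) is trivial.

\smallskip
(ii)$\Rightarrow$(i). By the strong Markov property at $H_0$ and the convexity of the total
variation distance,
$$
\Delta_\pi(t)\leq\ex\big(\Delta_0(t-H_0)\,\big|\,H_0<t\big).
$$
The right-hand side tends to $0$ by (\ref{rate}), recurrence and bounded convergence.

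\smallskip
(i)$\Rightarrow$(ii). Let $T$ be an independent exponential time with parameter $\lambda$. By
Corollary \ref{corexp} and the same convexity,
\begin{equation}\label{mixture}
\frac{\eps_\lambda}2\leq D(w_\lambda)\leq
\frac1{\pr(H_0<T)}\int_0^\infty\lambda e^{-\lambda t}\,\pr(H_0<t)\,\Delta_\pi(t)\,dt .
\end{equation}
Under (i), the right-hand side tends to $0$ with $\lambda$.

\smallskip
(ii)$\Leftrightarrow$(iii). We work under $\pr^w$ with $w=w_\lambda$. Put
$x_\lambda:=1/\Psi(\lambda)$, which increases continuously to $\infty$ as
$\lambda\downarrow0$, and $R:=Y/x_\lambda$. We show that each of (ii) and (iii) is equivalent
to $R\to0$ in probability.

Let $\varphi(x):=\ex_x(e^{-\lambda H_0})$, extended as a constant beyond $b$ if $I=[0,b]$.
The law of $Y$ is $\lambda x_\lambda\varphi(y)\,m(dy)$. The function $\varphi$ solves
$\frac d{dm}\varphi'=\lambda\varphi$, and $\varphi'$ vanishes at the right end of $I$. Hence
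$-x_\lambda\varphi'(x)=\pr^w(Y>x)$, that is,
\begin{equation}\label{phiR}
1-\varphi(zx_\lambda)=\int_0^z\pr^w(R>u)\,du .
\end{equation}
In particular $\ex^w(R)\leq1$, and so $\pr^w(R>z)\leq1/z$. Conditioning on $Y$ in
(\ref{phiR}) gives
\begin{equation}\label{square}
\ex^w(1-e^{-\lambda B})=\ex^w(1-\varphi(Y))=\int_0^\infty\pr^w(R>z)^2\,dz .
\end{equation}
On the other hand, by (\ref{AV}),
$$
\ex^w(e^{-\lambda B/2})
=\frac2{\Psi(\lambda)}\int_0^\infty(e^{-\lambda v/2}-e^{-\lambda v})\,\nu(dv)=1-\eps_\lambda .
$$
So the quantity (\ref{square}) lies between $\eps_\lambda$ and $2\eps_\lambda$. Its integrand
is non-increasing and dominated by $1\wedge z^{-2}$. Thus (ii) holds if and only if $R\to0$ in
probability.

Since $\varphi$ is non-increasing and $\varphi\leq1$, we have for $0<z_1<z_2$
$$
\varphi(z_2x_\lambda)\,\frac{m((z_1x_\lambda,z_2x_\lambda])}{m([0,z_1x_\lambda])}
\leq\frac{\pr^w(z_1<R\leq z_2)}{\pr^w(R\leq z_1)}
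\leq\frac{m((z_1x_\lambda,z_2x_\lambda])}{m([0,z_1x_\lambda])}.
$$
If (iii) holds, the right-hand side tends to $0$. Together with $\pr^w(R>z_2)\leq1/z_2$, this
shows that $R\to0$ in probability. Conversely, if $R\to0$ in probability, then
$\varphi(2x_\lambda)\to1$ by (\ref{phiR}), and the left inequality with $z_1=1$, $z_2=2$ gives
(iii). \qed

\begin{rema}
The weight (\ref{wfixed}) is convex on $(0,t)$, because $p$ is completely monotone. So the
proof of Theorem \ref{main}(a) applies on the event $\{V<t\}$. For a diffusion started at $0$
and observed at the fixed time $t$, the density of $\im$ given $V=v<t$ is therefore
non-increasing.
\end{rema}

\begin{rema}
It is noted in \cite[Section 4]{KS04} that (\ref{identity}) holds for every null recurrent
diffusion under the infinite measure $\prq$. Theorem \ref{limit} tells for which of them the
identity is also approached by the process started from a probability law.
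\end{rema}

\section{Examples} \label{examples}

The first two examples complete the proof of Theorem \ref{main}. We keep the notation $P_v$
and $D_v$ of that proof, with $w=w_\lambda$.

\begin{exa}\label{exrbm} {\bf (Reflecting Brownian motion with drift)}
For the drift $-\mu<0$ we have $\Psi(\lambda)=\sqrt{2\lambda+\mu^2}-\mu$ and
$\nu(dv)=(2\pi v^3)^{-1/2}e^{-\mu^2v/2}\,dv$. Hence
$$
\eps_\lambda=\frac{\sqrt{2\lambda+\mu^2}-\sqrt{\lambda+\mu^2}}{\sqrt{\lambda+\mu^2}+\mu}
=\frac{\lambda}{4\mu^2}+O(\lambda^2),\qquad\lambda\to0 .
$$
Put $x:=\lambda v$. For $x\leq1$, the $P_v$-density of $A/v$ is $1-x(s-1/2)+O(x^2)$, uniformly
in $s\in(0,1)$. The linear term cancels in (\ref{kvr}), so the density of $\ip/v$ is
$1+O(x^2)$. Thus
$$
D_v=\frac x8+O(x^2)=\frac12\tanh\frac x4+O(x^2),
$$
and the same estimate is trivial for $x>1$. The moment
$\ex^w(V^2)\leq\lambda\Psi(\lambda)^{-1}\int v^3\,\nu(dv)$ stays bounded as $\lambda\to0$. By
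(\ref{tanh}), $D(w_\lambda)=\eps_\lambda/2+O(\lambda^2)$. So
$D(w_\lambda)/\eps_\lambda\to1/2$, and the lower constant in (\ref{twosided}) is optimal.
\end{exa}

\begin{exa}\label{exbessel} {\bf (Bessel processes)}
For the reflecting Bessel process of dimension $d\in(0,2)$, the function $\Psi(\lambda)$ is
proportional to $\lambda^{1-d/2}$. So $\eps_\lambda=2^{d/2}-1$ for every $\lambda$. By
scaling, $\Delta_0(t)$ does not depend on $t$, and (\ref{mixture}) gives
$$
\Delta_0(t)\geq\frac{2^{d/2}-1}2,\qquad t>0 .
$$
For reflecting Brownian motion without drift this bound is $(\sqrt2-1)/2$.

Now take $\lambda=1$ and let $d\uparrow2$. Then $\eps_\lambda\to1$, so $V\to\infty$ in
probability by (\ref{tanh}). For $v>1$, the choice $r=\sqrt v$ in (\ref{kolm}) and the
inequality $UV\st\ip$ give
$$
D_v\geq1-e^{-\sqrt v}-v^{-1/2}.
$$
Hence $D(w_\lambda)\to1$, and the upper constant in (\ref{twosided}) is optimal.
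\end{exa}

\begin{exa} {\bf (A null recurrent diffusion with slowly varying speed measure)}
Let $m(dx)=dx/(1+x)$ on $[0,\infty)$, so that the generator is $(1+x)\,d^2/dx^2$. The
decreasing solution of $(1+x)u''=\lambda u$ is $\sqrt{1+x}\,K_1(2\sqrt{\lambda(1+x)})$, where
$K_0$ and $K_1$ denote the modified Bessel functions. Therefore
$$
\Psi(\lambda)=\sqrt\lambda\,\frac{K_0(2\sqrt\lambda)}{K_1(2\sqrt\lambda)}
=\lambda\Big(\log\frac1\lambda-2\gamma+o(1)\Big),\qquad\lambda\to0,
$$
with $\gamma$ Euler's constant, and $\eps_\lambda\sim\log2/\log(1/\lambda)$. This diffusion
has no stationary probability law. Nevertheless (\ref{identity}) holds in the limit, with
$\Delta_0(t)=O(1/\log t)$. At an exponential time the error is exactly of order
$1/\log(1/\lambda)$.
\end{exa}

\end{document}
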